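\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\go}{\mathfrak{g}}
\newcommand{\qperp}{q^\perp}
\newcommand{\Dpar}{D^\parallel}
\newcommand{\Dperp}{D^\perp}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\Elim}{\mathcal{E}_{\mathrm{lim}}}
\newcommand{\SO}{SO(n)}
\newcommand{\SFF}{\mathrm{II}}
\newcommand{\Max}{\mathsf{M}}
\newcommand{\Vol}{d\mathrm{vol}_{\go}}
\newcommand{\VolS}{d\mathrm{vol}_{\calS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
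\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Kupferman--Solomon Theorem\\
on Reduced Plate, Shell, and Rod Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kupferman and Solomon, which identifies
the $\Gamma$-limit, in the bending regime, of the elastic energy of a thin tube
around a submanifold of a Riemannian manifold. The dimension and the codimension
are arbitrary. The proof rests on two observations. First, rigidity is needed
only in the interior of the tube, where it follows from a few estimates on
harmonic functions. Second, the limiting energy depends only on the part of the
strain that is odd under reflection of the cross section, and this part is given
by an exact algebraic identity. The lower bound is then an instance of the
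Cauchy--Schwarz inequality. Neither the Friesecke--James--M\"uller estimate nor
Korn's inequality is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

A slender elastic body bends much more easily than it stretches, and the
classical theories of plates, shells, and rods describe it by a bending energy on
a surface or a curve. These theories were derived from nonlinear elasticity, by
$\Gamma$-convergence, by Friesecke, James, and M\"uller for plates \cite{FJM02},
by the same authors with Mora for shells \cite{FJMM03}, and by Mora and M\"uller
for rods \cite{MM03}. Lewicka and Pakzad \cite{LP11} treated plates whose rest
lengths are prescribed by a Riemannian metric that need not be flat.

Kupferman and Solomon \cite{KS14} placed these situations within a single
theorem. Their body is a tubular neighborhood of an arbitrary submanifold of a
Riemannian manifold, and their limiting functional has the same form in every
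dimension and codimension. Maor and Shachar \cite{MS19} later used this functional
to relate energy scaling to curvature. The proof in \cite{KS14} is long. It starts
from the geometric rigidity estimate of \cite{FJM02}, builds an approximating field
on the submanifold by integration over iterated fiber products, projects this
field on the rotations, and splits the resulting linearized strain into terms
whose weak limits are found one at a time. The rigidity estimate itself continues
to be reworked and extended; see the lecture notes of Conti \cite{Con26} and the
papers \cite{Bor26,CDM26}. We are not aware, however, of a second proof of the
general theorem of \cite{KS14}.

In this paper we give a proof that is short even though it includes all the
rigidity that it uses. Let $A$ be the deformation gradient, written in a frame
that is parallel along the normal geodesics, and let $A^+$ and $A^-$ be its even
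and odd parts under reflection of the cross section. Then
\begin{equation}\label{eq:key}
(A^TA)^- = 2\sym\big((A^+)^TA^-\big).
\end{equation}
The left hand side is controlled by the energy. To pass to the limit on the right
hand side, in a tube of radius $h$, it is enough to know that $A^+$ converges
strongly and that $A^-/h$ is locally bounded in $L^2$. Both facts follow from an
interior rigidity estimate. No field of approximating rotations is constructed,
and the lower bound involves no Taylor expansion of the energy density.

Several ingredients are borrowed. The interior estimate, Lemma~\ref{lm:rigidity},
is a weak form of the theorem of \cite{FJM02}. Its proof follows that paper as far
as the suboptimal bound \eqref{eq:crude}, with Lipschitz truncation as in
\cite{Liu77,AF84} and the Piola identity used as by Reshetnyak \cite{Res67}. We
then finish with Christoffel's formula, as in the classical proof of Liouville's
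theorem, in place of linearization and Korn's inequality. Recovering a boundary
layer by equi-integrability also goes back to \cite{FJM02}, where it is done at
the edge of the plate; we do it along the entire boundary of the tube. Smoothing
at scale $h$ and the recovery sequence are taken from \cite{KS14}. The nonlinear
strain $(\sqrt{A^TA}-I)/h$ is used, for example, by Hornung, Neukamm, and
Vel\v{c}i\'c \cite{HNV14}. The last step of the lower bound is Saint-Venant's
observation that a round cross section does not warp under torsion (compare
\cite{MM03}).

\section{Problem statement and main result}

Let $(\calM,\go)$ be a smooth oriented Riemannian manifold of dimension $n=m+k$,
with $k\ge1$. Let $\calS\subset\calM$ be a smooth, connected, oriented submanifold
of dimension $m$, which is either closed or a relatively compact Lipschitz domain
in a larger smooth submanifold. We denote by $P^\parallel$ and $P^\perp$ the
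projections of $T\calM|_\calS=T\calS\oplus\NS$ on its tangent and normal summands,
by $\nabla$ the connections induced on the summands, and by $\pi:\NS\to\calS$ the
bundle projection. The second fundamental form $\SFF(\xi,X)\in T\calS$ is the
tangential part of the ambient covariant derivative, along $X$, of a normal field
extending $\xi$.

For small $h$, the exponential map identifies $\{\xi\in\NS:|\xi|<h\}$ with a tube
$\Omega_h\subset\calM$. Let $\Pi_\xi:T_{\pi(\xi)}\calM\to T_{\exp\xi}\calM$ be
parallel transport along $t\mapsto\exp(t\xi)$. The energy of
$f\in W^{1,2}(\Omega_h;\R^n)$ is
\[
\Eh[f]=\frac1{h^2}\fint_{\Omega_h}\dist^2(df,\SO)\,\Vol .
\]
Here $\SO$ stands for the orientation-preserving isometries from the relevant
tangent space to $\R^n$. All norms of tensors are Hilbert--Schmidt norms.

The limiting configurations are the elements of
\[
\scrX=W^{2,2}(\calS;\R^n)\times W^{1,2}(\calS;\NS^*\otimes\R^n).
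\]
For $(F,\qperp)\in\scrX$ we write $q=dF\oplus\qperp$. A sequence
$f_h\in W^{1,2}(\Omega_h;\R^n)$ \emph{reduced-converges} to $(F,\qperp)$ if
\[
\fint_{\Omega_h}\Big(|f_h-F\circ\pi|^2+|df_h\circ\Pi-\pi^*q|^2\Big)\,\Vol\to0 .
\]
If $q\in\SO$ a.e., we set
\begin{equation}\label{eq:Elim}
\Elim[F,\qperp]=\frac\kappa2\fint_\calS
\Big(2\,|P^\parallel q^{-1}\nabla\qperp-\SFF|^2+|P^\perp q^{-1}\nabla\qperp|^2\Big)\VolS,
\qquad \kappa=\frac1{k+2}.
\end{equation}
Otherwise $\Elim[F,\qperp]=\infty$.

\begin{theorem}[Kupferman and Solomon]\label{th:main}
The following hold as $h\to0$ along any sequence.
\begin{enumerate}
\item \emph{Compactness.} If $\Eh[f_h]=O(1)$ and $\int_{\Omega_h}f_h\,\Vol=0$,
then a subsequence of $f_h$ reduced-converges to an element of $\scrX$.
\item \emph{Recovery sequence.} Every $(F,\qperp)\in\scrX$ is the reduced limit of
maps $f_h$ such that $\Eh[f_h]\to\Elim[F,\qperp]$.
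\item \emph{Lower semicontinuity.} If $f_h$ reduced-converges to
$(F,\qperp)\in\scrX$, then $\liminf\Eh[f_h]\ge\Elim[F,\qperp]$.
\end{enumerate}
\end{theorem}

Two remarks concern the statement. The constant $\kappa$ is the mean of $z_1^2$
over the unit ball of $\R^k$. The first arXiv version of \cite{KS14} describes it
with an extra factor, the volume of the unit sphere, but uses the correct value
$1/3$ for $k=1$. Also, connectedness is needed only in part~1; if $\calS$ has
several components, the mean of $f_h$ must be fixed on each of them.

Convergence of minimizers follows in the usual way. Make the \emph{finite bending
assumption} that some sequence has bounded energy. Then $e=\inf\Elim$ is finite by
parts~1 and~3, and $\limsup\,\inf\Eh\le e$ by part~2. Let $f_h$ have mean zero and
satisfy $\Eh[f_h]-\inf\Eh\to0$. By parts~1 and~3, every subsequence has a further
subsequence that reduced-converges to a pair $(F,\qperp)$, and along it
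\[
e\le\Elim[F,\qperp]\le\liminf\Eh[f_h]\le\limsup\Eh[f_h]\le e .
\]
Thus $(F,\qperp)$ minimizes $\Elim$, and $\Eh[f_h]\to\min\Elim$.

\section{Preliminaries}

\subsection{Rescaling a tubular neighborhood}

We work on the unit ball bundle
$\calB=\{(x,z):x\in\calS,\ z\in\NS_x,\ |z|<1\}$, a connected Lipschitz domain. We
give it the probability measure $\mu$ proportional to $dz\,\VolS$, and write
$\|\cdot\|$ for the norm of $L^2(\calB,\mu)$. Fields on $\calS$ are regarded as
fields on $\calB$ that do not depend on $z$. A linear map defined on one of the
summands $T_x\calS$ and $\NS_x$ is extended by zero to the other. For example,
$\SFF_z=\SFF(z,\cdot)$ is a symmetric endomorphism of $T_x\calM$.

For a function $u$ on $\calB$, let $\Dperp u$ be its derivative along the fibers.
Let $\Dpar u(X)$ be its derivative along a parallel normal field over a curve in
$\calS$ with velocity $X$. Together they make up the differential of $u$. For a
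section $\qperp$ of $\NS^*\otimes\R^n$,
\begin{equation}\label{eq:linear}
\Dpar(\qperp z)=(\nabla\qperp)z,\qquad \Dperp(\qperp z)=\qperp,
\end{equation}
where $(\nabla\qperp)z$ is the map $X\mapsto(\nabla_X\qperp)z$. The even and odd
parts of a field $\phi$ are $\phi^\pm(x,z)=\frac12(\phi(x,z)\pm\phi(x,-z))$. Since
$z\mapsto-z$ takes parallel fields to parallel fields,
\[
(\Dpar u)^\pm=\Dpar(u^\pm),\qquad(\Dperp u)^\pm=\Dperp(u^\mp).
\]

To $f_h\in W^{1,2}(\Omega_h;\R^n)$ we associate the fields
\[
u_h(x,z)=f_h(\exp_x hz),\qquad A_h(x,z)=df_h\circ\Pi_{hz},\qquad
\delta_h=\dist(A_h,\SO).
\]

\begin{lemma}\label{lm:jacobi}
We have
\begin{equation}\label{eq:chain}
\Dpar u_h+h^{-1}\Dperp u_h=A_h\big(I+h\,\SFF_z+O(h^2)\big),
\end{equation}
and the normalized volume of $\Omega_h$ pulls back to $(1+O(h))\mu$. The error
terms are uniform on $\calB$ and independent of $f_h$.
\end{lemma}

\begin{proof}
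Let $X\in T_x\calS$ and $\eta\in\NS_x$. Take a normal field $z(s)$, over a curve
with initial velocity $X$, such that $z(0)=z$ and $\nabla_sz(0)=\eta/h$. Then
$J(t)=\partial_s|_{s=0}\exp(thz(s))$ is a Jacobi field, with $J(0)=X$ and
$J'(0)=\eta+h\,\SFF_zX$. Its geodesic has speed at most $h$, so
$|J''|\le Ch^2|J|$, and therefore
\[
J(1)=\Pi_{hz}\big(X+\eta+h\,\SFF_zX\big)+O(h^2)(|X|+|\eta|).
\]
The left hand side of \eqref{eq:chain}, applied to $X+\eta$, is $df_h(J(1))$. The
same formula shows that $(x,z)\mapsto\exp_xhz$ has Jacobian $h^k(1+O(h))$.
\end{proof}

Since $\Pi$ is an orientation-preserving isometry, it follows that
\begin{equation}\label{eq:energy}
\Eh[f_h]=(1+O(h))\,\|\delta_h/h\|^2 .
\end{equation}
Moreover, reduced convergence means that $u_h\to F$ and $A_h\to q$ in
$L^2(\calB)$.

\subsection{The limiting strain}

Let $(F,\qperp)\in\scrX$ with $q\in\SO$ a.e. Define an endomorphism of $T_x\calM$,
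linear in $z$, by
\[
K(x,z)=q^T(\nabla\qperp)z-\SFF_z .
\]
Let $e_1,\dots,e_m$ be an orthonormal basis of $T_x\calS$, and set
$\omega_a=(\qperp)^T\nabla_{e_a}\qperp$. We write $\sym K=\frac12(K+K^T)$.

\begin{lemma}\label{lm:K}
Each $\omega_a$ is a skew-symmetric endomorphism of $\NS_x$. With respect to
$T_x\calS\oplus\NS_x$,
\begin{equation}\label{eq:blocks}
\sym K=\begin{pmatrix} b_z&\frac12(\omega z)^T\\[2pt] \frac12\,\omega z&0\end{pmatrix},
\end{equation}
where $b_z=P^\parallel q^T(\nabla\qperp)z-\SFF_z$ and $(\omega z)e_a=\omega_az$.
Furthermore, $\Elim[F,\qperp]=\|\sym K\|^2$.
\end{lemma}

\begin{proof}
Differentiating $(\qperp)^T\qperp=I$ shows that $\omega_a$ is skew. Differentiating
$(dF)^T\qperp=0$ gives
$dF(Y)\cdot(\nabla_X\qperp)z=-(\nabla dF)(X,Y)\cdot\qperp z$, so $b_z$ is
symmetric. As $K$ vanishes on $\NS_x$, we obtain \eqref{eq:blocks}. Hence
$|\sym K|^2=|b_z|^2+\frac12|\omega z|^2$. The mean of $z_iz_j$ over the unit ball
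is $\kappa$ if $i=j$ and zero otherwise, which gives \eqref{eq:Elim}.
\end{proof}

\subsection{Standard facts}

Besides the theorems of Rellich and Poincar\'e, we use the following facts. Here
$B_r\subset\R^n$ is the ball of radius $r$ about the origin, and $\Max$ is the
Hardy--Littlewood maximal operator, applied to functions extended by zero.
\begin{enumerate}
\item[(a)] The operator $\Max$ is bounded on $L^2(\R^n)$. If $u\in W^{1,2}(B_4)$,
then for $y,y'$ outside a null set (see \cite{Haj96}),
\[
|u(y)-u(y')|\le C|y-y'|\big(\Max|\nabla u|(y)+\Max|\nabla u|(y')\big).
\]
\item[(b)] If $v:B_4\to\R^n$ is Lipschitz, then
$\int\cof\nabla v:\nabla\varphi=0$ for every $\varphi\in W^{1,2}_0(B_4;\R^n)$.
This is the Piola identity \cite[\S8.1.4]{Eva10}.
\item[(c)] If $T$ is smooth on $\overline{B_2}$, then
\[
\sup_{B_1}\big(|T|+|\nabla T|\big)\le C\Big(\|T\|_{L^1(B_2)}+\sup_{B_2}|\Delta T|\Big).
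\]
To see this, subtract from $T$ the Newtonian potential of $1_{B_2}\Delta T$, and
apply the mean value property to the harmonic remainder.
\end{enumerate}

\section{Rigidity}

We begin with a local estimate in Euclidean space. It makes no assertion near the
boundary, and it does not require the constant matrix to be a rotation.

\begin{lemma}\label{lm:rigidity}
For every $u\in W^{1,2}(B_4;\R^n)$ there is a matrix $Q$ such that
\[
\|\nabla u-Q\|_{L^2(B_1)}\le C(n)\,\|\dist(\nabla u,\SO)\|_{L^2(B_4)} .
\]
\end{lemma}

\begin{proof}
Let $\delta=\dist(\nabla u,\SO)$ and $\eps=\|\delta\|_{L^2(B_4)}$. Since
$|\nabla u|\le\sqrt n+\delta$, the choice $Q=0$ works whenever $\eps$ exceeds a
given dimensional constant. We may thus assume that $\eps$ is small.

We first replace $u$ by a harmonic map. Let
$\Sigma=\{y\in B_4:\Max\delta(y)\le1\}$. By (a), $|B_4\setminus\Sigma|\le C\eps^2$,
and $u$ is $C$-Lipschitz on $\Sigma$ minus a null set. Extend it from there to a
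$C$-Lipschitz map $v$ on $B_4$. Then $\nabla v=\nabla u$ a.e.\ on $\Sigma$, so
\[
\int_{B_4}|\nabla u-\nabla v|^2\le C\int_{B_4\setminus\Sigma}(1+\delta^2)\le C\eps^2 .
\]
The map $\cof$ is locally Lipschitz and fixes $\SO$ pointwise. Hence
$\|\nabla v-\cof\nabla v\|_{L^2(B_4)}\le C\eps$. Let $w$ be harmonic, with
$v-w\in W^{1,2}_0(B_4;\R^n)$. By (b),
\[
\int_{B_4}|\nabla(v-w)|^2=\int_{B_4}(\nabla v-\cof\nabla v):\nabla(v-w).
\]
Altogether, $\|\nabla u-\nabla w\|_{L^2(B_4)}\le C\eps$.

Next consider $T=(\nabla w)^T\nabla w-I$. With $\rho=\dist(\nabla w,\SO)$ we have
$|T|\le2\rho+\rho^2$, so $\|T\|_{L^1(B_4)}\le C\eps$. Because $w$ is harmonic,
\begin{equation}\label{eq:bochner}
\Delta T_{ij}=2\sum_l\partial_{il}w\cdot\partial_{jl}w,
\qquad \Delta\tr T=2|\nabla^2w|^2 .
\end{equation}
Testing the second identity with a nonnegative cutoff function gives
$\int_{B_3}|\nabla^2w|^2\le C\eps$. By the mean value property,
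\begin{equation}\label{eq:crude}
\sup_{B_2}|\nabla^2w|^2\le C\eps .
\end{equation}
The first identity in \eqref{eq:bochner} now gives $|\Delta T|\le C\eps$ on $B_2$.
By (c), $|T|+|\nabla T|\le C\eps$ on $B_1$. As $\eps$ is small, $\nabla w$ has a
uniformly bounded inverse on $B_1$. Christoffel's formula,
\[
2\,\partial_{ij}w\cdot\partial_lw=\partial_iT_{jl}+\partial_jT_{il}-\partial_lT_{ij},
\]
therefore yields $|\nabla^2w|\le C\eps$ on $B_1$. Take $Q=\nabla w(0)$.
\end{proof}

We now pass to the tube. Cover $\calS$ by finitely many coordinate domains $U$,
each with a positive orthonormal frame $e_1,\dots,e_n$ of $T\calM|_U$ whose first
$m$ members are tangent to $\calS$. We choose the coordinates and the frames to
extend smoothly beyond $\overline U$. Then $\calB|_U=U\times B^k_1$, where $B^k_r$
denotes a ball in $\R^k$, and $A_h$ becomes a matrix-valued function.

\begin{proposition}\label{pr:smooth}
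Let $\Eh[f_h]=O(1)$, let $0<\theta<1$, and let $V\Subset U$ be open. For all small
$h$ there are smooth matrix fields $Q_h$ on $V\times B^k_\theta$ such that
\begin{equation}\label{eq:smooth}
\int_{V\times B^k_\theta}\Big(|A_h-Q_h|^2+h^2|\partial_xQ_h|^2+|\partial_zQ_h|^2\Big)\,dx\,dz
\le C_\theta h^2 .
\end{equation}
The constant $C_\theta$ depends neither on $h$ nor on $V$.
\end{proposition}

\begin{proof}
Use the coordinates $y=(x,\xi)\in U\times B^k_h$ on the tube, where $\xi=hz$. Let
$E(y)$ be the matrix whose columns represent the frame $\Pi e_i$. It is independent
of $h$ and has bounded derivatives, and $|E|,|E^{-1}|\le\Lambda$ for some
$\Lambda\ge1$. Put $A=(\nabla f_h)E$ and $\delta=\dist(A,\SO)$, so that
$A(x,hz)=A_h(x,z)$. Set $L=8\Lambda^2$ and $r=(1-\theta)h/(L+1)$.

Let $y_0$ be within distance $r$ of $V\times B^k_{\theta h}$. For small $h$, the
ball $B_{Lr}(y_0)$ lies in $U\times B^k_h$. With $s=2\Lambda r$, the affine map
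$\eta\mapsto y=y_0+sE(y_0)\eta$ takes $B_1$ onto a set containing $B_{2r}(y_0)$,
and takes $B_4$ into $B_{Lr}(y_0)$. The gradient of $\eta\mapsto f_h(y)/s$ is
$A(y)E(y)^{-1}E(y_0)$, which differs from $A(y)$ by at most $Cr(1+\delta(y))$.
Lemma~\ref{lm:rigidity} thus provides a matrix $Q$ with
\[
\int_{B_{2r}(y_0)}|A-Q|^2\le C\int_{B_{Lr}(y_0)}(\delta^2+r^2).
\]
Let $\bar A=A*\varphi_r$, where $\varphi_r$ is a standard mollifier supported in
$B_r$. Since $\bar A-Q=(A-Q)*\varphi_r$ and $\nabla\bar A=(A-Q)*\nabla\varphi_r$,
Young's inequality gives
\[
\int_{B_r(y_0)}\big(|A-\bar A|^2+r^2|\nabla\bar A|^2\big)
\le C\int_{B_{Lr}(y_0)}(\delta^2+r^2).
\]
Integrate over $y_0$ and divide by $r^n$. By Fubini's theorem and
\eqref{eq:energy},
\[
\int_{V\times B^k_{\theta h}}\big(|A-\bar A|^2+r^2|\nabla\bar A|^2\big)
\le C\int_{U\times B^k_h}(\delta^2+r^2)\le Ch^{k+2}.
\]
This is \eqref{eq:smooth} for $Q_h(x,z)=\bar A(x,hz)$.
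\end{proof}

\section{Compactness}

\begin{proposition}\label{pr:compact}
Let $\Eh[f_h]=O(1)$. Then $A_h^-/h$ is bounded in $L^2_\loc(\calB)$. Moreover, a
subsequence of $A_h$ converges in $L^2(\calB)$ to a field
$q\in W^{1,2}(\calS;T^*\calM|_\calS\otimes\R^n)$, with $q\in\SO$ a.e.
\end{proposition}

\begin{proof}
The field $Q_h^-$ has mean zero on each ball $\{x\}\times B^k_\theta$. By the
Poincar\'e inequality on these balls and \eqref{eq:smooth}, both $Q_h^-$ and
$(A_h-Q_h)^-$ are $O(h)$ in $L^2(V\times B^k_\theta)$. This proves the first
assertion.

By \eqref{eq:smooth}, $Q_h$ is bounded in $W^{1,2}(V\times B^k_\theta)$, while
$A_h-Q_h$ and $\partial_zQ_h$ tend to zero in $L^2$. Rellich's theorem and a
diagonal argument give a subsequence along which $A_h\to q$ in $L^2_\loc(\calB)$,
with $q$ independent of $z$. Taking $\theta=\frac12$ gives a bound on
$\int_V|\partial_xq|^2$ that does not depend on $V$, so $q\in W^{1,2}(\calS)$.
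Since $\|\delta_h\|\to0$, we have $q\in\SO$ a.e. Finally,
$|A_h-q|\le2\sqrt n+\delta_h$. Hence $|A_h-q|^2$ is equi-integrable, and the
convergence holds in $L^2(\calB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 1]
Along this subsequence, \eqref{eq:chain} gives $\Dpar u_h\to qP^\parallel$ and
$\Dperp u_h\to0$ in $L^2(\calB)$. Let $c_h=\int u_h\,d\mu$. By the Poincar\'e
inequality on $\calB$, the maps $u_h-c_h$ converge in $W^{1,2}(\calB)$. Since $u_h$
has mean zero with respect to a probability measure $(1+O(h))\mu$, we have
$|c_h|\le Ch\|u_h-c_h\|\to0$. Thus $u_h$ converges to a map $F$ that is independent
of $z$ and satisfies $dF=q|_{T\calS}\in W^{1,2}$. With $\qperp=q|_{\NS}$, the pair
$(F,\qperp)$ belongs to $\scrX$ and is the reduced limit of $f_h$.
\end{proof}

\section{Recovery sequence}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
Given $(F,\qperp)\in\scrX$, let $f_h(\exp_x\xi)=F(x)+\qperp_x\xi$, so that
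$u_h=F+h\,\qperp z$. By \eqref{eq:linear}, the left hand side of \eqref{eq:chain}
equals $q+h(\nabla\qperp)z$. Hence
\[
A_h=q+h\big((\nabla\qperp)z-q\,\SFF_z\big)+O(h^2)\big(|q|+|\nabla\qperp|\big).
\]
In particular, $u_h\to F$ and $A_h\to q$ in $L^2(\calB)$. If $q\notin\SO$ on a set
of positive measure, then $\|\delta_h\|$ has a positive limit and
$\Eh[f_h]\to\infty$. Otherwise,
\[
q^TA_h=I+hK+O(h^2)(1+|\nabla\qperp|).
\]
The tangent space of $\SO$ at $I$ consists of the skew matrices, so
$\delta_h/h\to|\sym K|$ a.e. Also $\delta_h/h\le C(1+|\nabla\qperp|)\in L^2(\calB)$.
By dominated convergence, \eqref{eq:energy}, and Lemma~\ref{lm:K},
$\Eh[f_h]\to\|\sym K\|^2=\Elim[F,\qperp]$.
\end{proof}

\section{Lower semicontinuity}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 3]
We may pass to a subsequence along which $\Eh[f_h]$ tends to its lower limit, and
assume that this limit is finite. Then $q\in\SO$ a.e., because $A_h\to q$ and
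$\delta_h\to0$ in $L^2(\calB)$. Consider the strain
\[
G_h=\frac{\sqrt{A_h^TA_h}-I}{h},\qquad
|G_h|=\frac{\dist(A_h,O(n))}{h}\le\frac{\delta_h}h .
\]
By \eqref{eq:energy} and Proposition~\ref{pr:compact}, after passing to a further
subsequence,
\[
G_h\rightharpoonup G\ \text{ in }L^2(\calB),\qquad
A_h^-/h\rightharpoonup Z\ \text{ in }L^2_\loc(\calB),\qquad
\lim\Eh[f_h]\ge\|G\|^2 .
\]
We will show that
\begin{equation}\label{eq:dual}
\int_\calB G:\sym K\,d\mu=\|\sym K\|^2 .
\end{equation}
The Cauchy--Schwarz inequality and Lemma~\ref{lm:K} then give
$\|G\|^2\ge\|\sym K\|^2=\Elim[F,\qperp]$, as required.

\medskip\noindent\emph{Step 1: the odd part of the strain.}
Since $A_h^TA_h=I+2hG_h+h^2G_h^2$, the identity \eqref{eq:key} reads
\[
G_h^-+\tfrac h2\,(G_h^2)^-=\sym\big((A_h^+)^TA_h^-/h\big).
\]
The second term on the left is $O(h)$ in $L^1$, and $A_h^+\to q$ strongly in $L^2$.
Passing to the weak limit in $L^1_\loc$, we find
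\begin{equation}\label{eq:Godd}
G^-=\sym(q^TZ).
\end{equation}

\medskip\noindent\emph{Step 2: identification of $Z$.}
Take the odd part of \eqref{eq:chain} and divide by $h$. With an error that is
$O(h)$ in $L^2(\calB)$,
\begin{equation}\label{eq:odd}
\Dpar\Big(\frac{u_h^-}h\Big)+\Dperp\Big(\frac{u_h^+}{h^2}\Big)
=\frac{A_h^-}h+A_h^+\SFF_z+O(h)\ \rightharpoonup\ Z+q\,\SFF_z
\quad\text{in }L^2_\loc(\calB).
\end{equation}
The two terms on the left act on complementary subspaces, so each of them converges
weakly. Denote the limit of the second by $Y$.

To find the limit of the first, take the even part of \eqref{eq:chain} and restrict
it to normal vectors. This gives $\Dperp(u_h^-/h)\to\qperp$ in $L^2(\calB)$. The map
$u_h^-/h-\qperp z$ is odd, so it has mean zero on each fiber, and its fiber
derivative tends to zero. By the Poincar\'e inequality on the fibers,
$u_h^-/h\to\qperp z$ in $L^2(\calB)$. By \eqref{eq:linear}, the first term in
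\eqref{eq:odd} therefore tends to $(\nabla\qperp)z$ in the sense of distributions.
We conclude that
\begin{equation}\label{eq:Z}
q^TZ=K+q^TY .
\end{equation}

\medskip\noindent\emph{Step 3: $Y$ does not contribute.}
Let $\calB'=\{(x,z):x\in V,\ |z|<\theta\}$, where $V\Subset\calS$ is open and
$\theta<1$. For $v\in W^{1,2}(\calB;\R^n)$, the block form \eqref{eq:blocks} gives
\[
(q^T\Dperp v):\sym K=\frac12\sum_{a=1}^m q(e_a)\cdot\Dperp v(\omega_az).
\]
As $\omega_a$ is skew, the vector field $z\mapsto\omega_az$ is divergence-free and
tangent to the sphere $|z|=\theta$. So for a.e.\ $x$ the right hand side integrates
to zero over $|z|<\theta$. Apply this to $v=u_h^+/h^2$ and let $h\to0$. Since
$q\sym K\in L^2(\calB)$, we obtain $\int_{\calB'}(q^TY):\sym K\,d\mu=0$.

Finally, $K$ is odd in $z$. Hence, by \eqref{eq:Godd} and \eqref{eq:Z},
\[
\int_{\calB'}G:\sym K\,d\mu=\int_{\calB'}(q^TZ):\sym K\,d\mu
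=\int_{\calB'}|\sym K|^2\,d\mu .
\]
Both $G$ and $K$ belong to $L^2(\calB)$, so letting $\calB'$ increase to $\calB$
proves \eqref{eq:dual}.
\end{proof}

\section{Examples}

\subsection{Plates and shells}

If $k=1$, then a skew endomorphism of $\NS_x$ is zero, so $\omega=0$ and Step~3 is
trivial. For $q\in\SO$, the limit is the bending energy
\[
\Elim=\frac13\fint_\calS|P^\parallel q^{-1}\nabla\qperp-\SFF|^2\,\VolS .
\]

\subsection{Rods}

Let $m=1$ and $k=2$, and parametrize $\calS$ by arclength, with unit tangent $e_1$.
Choose locally a parallel orthonormal frame $\nu_1,\nu_2$ of $\NS$, and let
$d_i=\qperp\nu_i$. For $q\in SO(3)$, formula \eqref{eq:Elim} becomes
\[
\Elim=\frac14\fint_\calS\Big(\sum_{i=1}^2\big(d_i'\cdot F'-\go(\SFF(\nu_i,e_1),e_1)\big)^2
+(d_1'\cdot d_2)^2\Big)\,ds .
\]
The sum measures bending, and the last term measures torsion. Step~3 shows that
warping the cross section cannot lower the torsion term.

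\section{Discussion}

The argument is shorter than the earlier ones because it asks for less at each
stage. Rigidity is used only to prove Proposition~\ref{pr:compact}, for which an
interior estimate suffices. This removes the Whitney covering and the weighted
Poincar\'e inequality that carry rigidity to the boundary. The smoothed field $Q_h$
is a plain convolution in a chart. It is discarded once compactness is known, so it
need not be globally defined, constant on the fibers, or rotation-valued. Errors of
order $h$ in the metric are harmless there, so no holonomy estimate is needed.
Lastly, the identity \eqref{eq:key} has no remainder. It replaces the truncation
and Taylor expansion in the usual lower bound, and it leaves the even part of the
strain unidentified.

The proof makes use of two features of the model of \cite{KS14}. The cross section
is a ball, which gives both the reflection and the cancellation in Step~3. The
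energy density is $\dist^2(\cdot,\SO)$, for which the optimal cross section stays
undistorted. Other cross sections and other densities lead in general to a
minimization problem on each fiber, which we have not considered.

\end{document}
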